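\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\der{\partial}
\def\s{\sigma}
\def\ad{{\rm ad}}
\def\mG{\mathbb{G}}
\def\CD{{\cal D}}
\def\gm{\mathfrak{m}}

\title{A short proof that automorphisms of the Lie algebra of polynomial vector fields are changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, every automorphism of the Lie algebra of derivations of $K[x_1,\ldots,x_n]$ is conjugation by a unique polynomial automorphism. We give an elementary one-page proof of this known theorem. The new variables are obtained as the coefficients of the image of the Euler derivation.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, $K^*=K\setminus\{0\}$ and $n\geq 1$. Homomorphisms and derivations are $K$-linear. We write:
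\begin{itemize}
\item $P_n:=K[x_1,\ldots,x_n]$ and $\der_i:=\der/\der x_i$;
\item $D_n:={\rm Der}_K(P_n)=\bigoplus_{i=1}^nP_n\der_i$, which is both a Lie algebra and a free $P_n$-module;
\item $G_n$ and $\mG_n$ for the automorphism groups of the algebra $P_n$ and of the Lie algebra $D_n$;
\item $\CD_n:=\bigoplus_{i=1}^nK\der_i$ for the space of derivations with constant coefficients;
\item $E:=\sum_{i=1}^nx_i\der_i$ for the Euler derivation.
\end{itemize}

Our purpose is to simplify the proof of the main theorem of Bavula's paper \cite{Bav}.

\begin{theorem}\label{main}
The homomorphism $G_n\to\mG_n$, $\tau\mapsto(\xi\mapsto\tau\xi\tau^{-1})$, is an isomorphism.
\end{theorem}

{\it Structure of the proof}. Take $\s\in\mG_n$ and put $\der_i':=\s(\der_i)$.

(i) For $0\neq\der\in\CD_n$, the map $\ad(\der)=[\der,\cdot\,]$ is surjective and locally nilpotent. Hence $\s(\der)$ vanishes nowhere, and $\der_1',\ldots,\der_n'$ is a $P_n$-basis of $D_n$ (Lemmas \ref{codim} and \ref{basis}).

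(ii) Write $\s(E)=\sum_ix_i'\der_i'$ and define $\tau$ by $\tau(x_i)=x_i'$. Euler's identity gives $\s(f\der_j)=\tau(f)\der_j'$ for all $f\in P_n$ (Lemma \ref{formula}).

(iii) By this formula, $\tau$ is bijective because $\s$ is, and $\s$ is conjugation by $\tau$.

\medskip

{\bf Earlier proofs}. Bavula shows that the $\der_i'$ are locally nilpotent derivations of $P_n$ with common kernel $K$. He turns them into partial derivatives by an induction with slices, and uses the weight decomposition of $D_n$ to find the automorphisms fixing every $\der_i$ \cite[Theorem 2.8, Proposition 2.5]{Bav}. Kraft and Regeta \cite[Section 3]{KR} give a shorter proof. They integrate the $\der_i'$ to a unipotent group and use the closedness of its orbits to show that it acts transitively. They then determine the automorphisms of the affine Lie algebra, using $H^1(\mathfrak{sl}_n,K^n)=0$, and finish with Pieri's formula.

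Both proofs first straighten the $\der_i'$ by a polynomial automorphism and then prove a rigidity statement. The proof below needs neither step, since the invertibility of $\tau$ comes for free at the end. It uses no slices, algebraic groups or representation theory, and not even the simplicity of $D_n$.

Kraft and Regeta trace the theorem back to Kulikov \cite{Kul}; see also Rudakov \cite{Rud}. Han and Su \cite{HS} obtain it together with Theorem \ref{endo} below. We have not examined the proofs in these three papers, so the comparison above is with the arXiv versions of \cite{Bav} and \cite{KR} only.

\medskip

{\bf Ideas taken from earlier work}. Starting from the $\der_i'$ and the local nilpotence of $\ad(\der_i)$ is Bavula's idea. An induction on monomials leading to a formula as in (ii) occurs in his paper on rational function fields \cite{BavQ}. Studying points through the subalgebras of vector fields vanishing at them is classical, see \cite{Gra,Sie}. That a commuting $P_n$-basis of $D_n$ has dual polynomials $x_j'$ is due to Nowicki \cite{Now}, see also \cite[Section 5]{KR}. The simplification here comes from using the surjectivity of $\ad(\der)$ in (i), and from the identity (\ref{euler}) in (ii). No result from the literature is used in the proofs.

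\medskip

{\bf Endomorphisms and the Jacobian Conjecture}. A small change in step (i) gives the following theorem of Han and Su \cite[Theorem 1.1]{HS}, over any $K$. We prove it in Section \ref{secendo}; it is not needed for Theorem \ref{main}.

\begin{theorem}\label{endo}
The relation $\s(\xi)\tau=\tau\xi$ $(\xi\in D_n)$ is a bijection between the nonzero endomorphisms $\s$ of the Lie algebra $D_n$ and the endomorphisms $\tau$ of the algebra $P_n$ with $\det(\der_i\tau(x_j))\in K^*$. Moreover, $\s$ is bijective if and only if $\tau$ is.
\end{theorem}

Thus the conjecture in \cite{Bav}, that (nonzero) endomorphisms of $D_n$ are automorphisms, is equivalent to the Jacobian Conjecture in dimension $n$. By Alp\"oge's counterexample (see \cite[Theorem 3.3]{Gao}), both fail over $\mathbb{C}$ for $n\geq3$.

\section{Proof of Theorem \ref{main}}

{\bf The images of the partial derivatives form a basis}.

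\begin{lemma}\label{codim}
Let $0\neq\der\in\CD_n$, and let $L$ be a subspace of finite codimension in $D_n$ with $[\der,L]\subseteq L$. Then $L=D_n$.
\end{lemma}

{\it Proof}. After a linear change of variables, $\der=\der_1$. Since $[\der_1,f\der_j]=\der_1(f)\der_j$ and $K$ has characteristic zero, $\ad(\der)$ is surjective and locally nilpotent on $D_n$. So it induces a surjective nilpotent map on the finite dimensional space $D_n/L$, and this space is zero. $\Box$

\begin{lemma}\label{basis}
If $\s\in\mG_n$, then the elements $\der_i':=\s(\der_i)$ form a basis of the $P_n$-module $D_n$.
\end{lemma}

{\it Proof}. We must show that $\Delta:=\det(\der_i'(x_j))$ lies in $K^*$. Extending scalars keeps $\s$ an automorphism and does not change $\Delta$, so we may take $K$ algebraically closed. If $\Delta\notin K^*$, then $\Delta$ has a zero $p\in K^n$. Hence there is $0\neq\der=\sum_i\lambda_i\der_i\in\CD_n$ such that all coefficients of $\s(\der)=\sum_i\lambda_i\der_i'$ vanish at $p$. That is, $\s(\der)\in\gm D_n$, where $\gm\subset P_n$ is the ideal of $p$.

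Now $\gm D_n=\{\xi\in D_n\mid\xi(P_n)\subseteq\gm\}$ is a Lie subalgebra of codimension $n$. So $\s^{-1}(\gm D_n)$ is a Lie subalgebra of codimension $n$ containing $\der$, contrary to Lemma \ref{codim}. $\Box$

\medskip

{\bf The image of the Euler derivation gives the new variables}.

\begin{lemma}\label{formula}
Let $\s$ be an endomorphism of the Lie algebra $D_n$ such that the $\der_i':=\s(\der_i)$ form a $P_n$-basis of $D_n$. Write $\s(E)=\sum_ix_i'\der_i'$ with $x_i'\in P_n$, and let $\tau$ be the algebra endomorphism of $P_n$ with $\tau(x_i)=x_i'$. Then
\begin{enumerate}
\item $\der_i'(x_j')=\delta_{ij}$ for all $i,j$.
\item $\s(f\der_j)=\tau(f)\der_j'$ for all $f\in P_n$ and all $j$.
\item $\s(\xi)\tau=\tau\xi$ for all $\xi\in D_n$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The $\der_i'$ commute, so applying $\s$ to $[\der_i,E]=\der_i$ gives $\sum_j\der_i'(x_j')\der_j'=\der_i'$. Compare coefficients.

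2. By statement 1, each $\eta\in D_n$ has the expansion $\eta=\sum_i\eta(x_i')\der_i'$. Since $[x_i'\der_i',\eta]=x_i'[\der_i',\eta]-\eta(x_i')\der_i'$, summing over $i$ gives
\begin{equation}\label{euler}
\eta+[\s(E),\eta]=\sum_ix_i'[\der_i',\eta].
\end{equation}
We may assume that $f$ is homogeneous of degree $d$, and we induct on $d$. The case $d=0$ is the definition of $\der_j'$. For $d>0$, put $\eta=\s(f\der_j)$ in (\ref{euler}). As $[E,f\der_j]=(d-1)f\der_j$ and $[\der_i,f\der_j]=\der_i(f)\der_j$, we get
$$d\,\s(f\der_j)=\sum_ix_i'\,\s\big(\der_i(f)\der_j\big)=\sum_ix_i'\,\tau\big(\der_i(f)\big)\der_j'=\tau\big(E(f)\big)\der_j'=d\,\tau(f)\der_j',$$
where the second equality is the induction hypothesis. Divide by $d$.

3. For $\xi=\sum_jf_j\der_j$, statements 1 and 2 give $\s(\xi)(\tau(x_i))=\tau(f_i)=\tau(\xi(x_i))$. By the Leibniz rule, the polynomials on which $\s(\xi)\tau$ and $\tau\xi$ agree form a subalgebra. It contains every $x_i$, so it is $P_n$. $\Box$

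\medskip

{\bf Proof of Theorem \ref{main}}. Let $\s\in\mG_n$. By Lemma \ref{basis}, Lemma \ref{formula} applies. In the bases $(\der_j)$ of the source and $(\der_j')$ of the target, $\s$ is the map
$$(f_1,\ldots,f_n)\mapsto(\tau(f_1),\ldots,\tau(f_n)).$$
Since $\s$ is bijective, so is $\tau$. Thus $\tau\in G_n$, and $\s(\xi)=\tau\xi\tau^{-1}$ by Lemma \ref{formula}.(3). This proves surjectivity.

If $\tau\in G_n$ commutes with every derivation, then $f\der_1=\tau(f\der_1)\tau^{-1}=\tau(f)\der_1$ for all $f\in P_n$, so $\tau$ is the identity. This proves injectivity. $\Box$

\section{Proof of Theorem \ref{endo}}\label{secendo}

{\bf From $\s$ to $\tau$}. We first extend Lemma \ref{basis} to any endomorphism $\s\neq0$ of $D_n$. If the $\der_i'$ are not a basis, the first paragraph of its proof gives, after extending scalars, a point with ideal $\gm$ and $0\neq\der\in\CD_n$ with $\s(\der)\in\gm D_n$. For each $k\geq1$, the derivation $\s(\der)$ preserves $\gm^k$, so $\ad(\s(\der))$ preserves $\gm^kD_n$. Hence $\s^{-1}(\gm^kD_n)$ is an $\ad(\der)$-stable subspace of finite codimension, and it equals $D_n$ by Lemma \ref{codim}. Then $\s(D_n)\subseteq\bigcap_k\gm^kD_n=0$, a contradiction.

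Lemma \ref{formula} now provides $\tau$ with $\s(\xi)\tau=\tau\xi$. Its first statement reads $\sum_k\der_i'(x_k)\,\der_k\tau(x_j)=\delta_{ij}$, so the Jacobian determinant of $\tau$ lies in $K^*$.

\medskip

{\bf From $\tau$ to $\s$}. Let $\tau$ have Jacobian determinant in $K^*$. Inverting the Jacobian matrix gives a $P_n$-basis $(\der_i')$ of $D_n$ with $\der_i'(\tau(x_j))=\delta_{ij}$. So, for $\xi=\sum_jf_j\der_j$, there is exactly one derivation $\s(\xi)$ with $\s(\xi)\tau=\tau\xi$, namely
$$\s(\xi)=\sum_j\tau(f_j)\der_j'.$$
Since $[\s(\xi),\s(\eta)]\tau=\tau[\xi,\eta]$, this uniqueness shows that $\s$ preserves brackets. The displayed formula shows that $\s\neq0$, that $\s$ determines $\tau$ through $\s(f\der_1)=\tau(f)\s(\der_1)$, and that $\s$ is bijective exactly when $\tau$ is. $\Box$

\end{document}
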